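# First order superfluid dynamics from gravity at arbitrary superfluid velocity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the first order constitutive relations of a relativistic superfluid, at arbitrary relative velocity of its two components, from a general two derivative gravitational action with a Chern-Simons term and full backreaction. The result lies in the twenty parameter family of Bhattacharya, Bhattacharyya, Minwalla and Yarom. The second law and the Onsager relations, which they postulate, therefore follow from the bulk equations. We express all twenty parameters in closed form in terms of the stationary black brane. They obey nine identities in which no bulk coupling appears, and we show that the remaining eleven are algebraically independent.

## 1 Introduction

This paper determines all first order transport coefficients of an $s$-wave holographic superfluid in $3+1$ dimensions. We allow for a triangle anomaly and for broken scale invariance. We assume neither a small superfluid velocity, nor a probe limit, nor proximity to the phase transition.

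The general form of the equations was found in [1]. Lorentz invariance, time-reversal invariance, the Onsager principle and a local second law leave twenty free functions of state, fourteen parity even and six parity odd. This classification was extended to several charges in [2], and recast in terms of partition functions and an off-shell second law in [3, 4]. Such arguments say nothing about the values of the twenty functions. The authors of [1] tested their parity odd sector holographically in the collinear limit, where the two components move together and only seven parameters survive. They posed the non-collinear computation as an open problem.

Subsequent analytic results for general models have also been obtained in the collinear limit. The most complete are the horizon formulae of [5, 6] for the five parity even coefficients. At nonzero superfluid velocity there is a perturbative solution of one model near its critical point [7], and a numerical study of linear response [8]. Chiral conductivities have been found at low temperature [9] and numerically in probe models [10, 11].

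Our results, listed in section 7, are the following.

* The bulk equations produce constitutive relations of exactly the form predicted in [1]. This includes the thirteen coefficients that the second law ties to two functions $\sigma_8$ and $\sigma_{10}$.
* All twenty parameters are given by horizon data and two radial integrals.
* They satisfy nine universal identities. One is the familiar value of the shear viscosity [12, 13]. To our knowledge the other eight are new.
* No algebraic relation holds among the remaining eleven parameters and the thermodynamic densities.

Our method builds on earlier work. Pairing a hydrodynamic perturbation with a stationary one through the symplectic current is the technique of [5, 6, 14]. Reading dissipation off the horizon goes back to the membrane paradigm [12, 15], and has been applied to anisotropic horizons in [16, 17]. Treating $u^\mu/T$ as a fixed vector field is standard in off-shell hydrodynamics [4, 18]. We combine these ideas into one formula, (4.7), which holds at finite superflow and includes the anomaly.

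As is usual in the fluid/gravity correspondence [19], we take as given a smooth family of non-extremal stationary branes, and a gradient expansion about them that is regular on the future horizon.

## 2 The twenty parameter theory

We first put the result of [1] in a convenient form. The stress tensor and covariant current are

$$T^{\mu\nu}=(\rho+P)u^\mu u^\nu+Pg^{\mu\nu}+f\xi^\mu\xi^\nu+T^{\mu\nu}_{diss},\qquad J^\mu=qu^\mu-f\xi^\mu+J^\mu_{diss}.\tag{2.1}$$

Here $\xi=A-d\psi$ and $\nabla\cdot J=c\,E\cdot B$. We use frames in which $\mu=u\cdot\xi$ holds exactly. Let $P_{\mu\nu}$ project orthogonally to $u$, let $\zeta_\mu=P_\mu^{\ \nu}\xi_\nu$ have norm $\zeta\neq0$, and let $\tilde P_{\mu\nu}$ project orthogonally to both $u$ and $\zeta$. Define

$$\nu=\frac\mu T,\quad \chi=\frac{\zeta^2}{T^2},\quad R=\frac q{\rho+P},\quad \varpi=1-\mu R=\frac{sT}{\rho+P},\quad \ell^\mu=\frac{u^\mu}T,\quad \vartheta_\mu=-Tu_\mu ,\tag{2.2}$$

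so that $\xi=\nu\vartheta+\zeta$. We write $\Sigma^a=(T,\nu,\chi)$ for $a=2,3,4$, and $\partial_a=\partial/\partial\Sigma^a$. A dot denotes the Lie derivative along $\ell$.

### 2.1 On-shell data

Let $E_\mu=F_{\mu\nu}u^\nu$ and $V_\mu=E_\mu/T-P_\mu^{\ \nu}\partial_\nu\nu$, and let $\sigma_{\mu\nu}$ be the shear tensor. The one derivative data that vanish in equilibrium are

$$S_1=\zeta\cdot V,\qquad S_a=u\cdot\partial\Sigma^a,\qquad V_1^\mu=\tilde P^{\mu\nu}V_\nu,\qquad V_2^\mu=\tilde P^{\mu\nu}\zeta^\rho\sigma_{\rho\nu},\tag{2.3}$$

together with $\sigma^u$, the traceless part of $\tilde P\sigma\tilde P$. We also need

$$\omega^\mu=\tfrac12\epsilon^{\mu\nu\rho\sigma}u_\nu\partial_\rho u_\sigma,\qquad B^\mu=\tfrac12\epsilon^{\mu\nu\rho\sigma}u_\nu F_{\rho\sigma},\qquad *X^\mu=\epsilon^{\mu\nu\rho\sigma}u_\nu\zeta_\rho X_\sigma .$$

Since $\dot\xi=\dot\nu\vartheta-V$, the ideal equations for energy, momentum and the phase can be written

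$$(\sqrt{-g}\,sT)^{\textstyle\cdot}=0,\qquad \dot\vartheta=-RTV+K\zeta,\qquad \dot\zeta=-\varpi V-\nu K\zeta,\qquad K=\varpi\,(q/s)^{\textstyle\cdot}.\tag{2.4}$$

These equations express $\dot g_{\mu\nu}$ and $\dot\xi_\mu$ through the ten components of $S_j$, $V_j$ and $\sigma^u$. Replacing those components by arbitrary values $\hat S_j,\hat V_j,\hat\sigma$ defines a variation $\delta$ of $(g,\xi)$ at fixed $\ell$, which we call *admissible*. It obeys

$$\delta\Sigma^a=\frac{\hat S_a}T,\quad \delta(\sqrt{-g}\,sT)=0,\quad\delta\vartheta=-RT\hat V+\hat K\zeta,\quad \delta\zeta=-\varpi\hat V-\nu\hat K\zeta ,\tag{2.5}$$

where $\hat V=\hat V_1+\hat S_1\zeta/\zeta^2$ and $\hat K=\varpi\,\delta(q/s)$. The transverse traceless part of $\delta P_{\mu\nu}$ is $2\hat\sigma/T$, and $\tilde P^{\mu\nu}\zeta^\rho\delta P_{\nu\rho}=2\hat V_2^\mu/T$.

### 2.2 Constitutive relations

The frame invariant combinations of [1] are the coefficients of the hatted quantities in

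$$\langle\delta\rangle=\tfrac12T^{\mu\nu}_{diss}\,\delta g_{\mu\nu}+J^\mu_{diss}\,\delta\xi_\mu .\tag{2.6}$$

Indeed, a change of frame shifts (2.6) by a multiple of $\delta[\sqrt{-g}\,T(sTu_\mu+q\zeta_\mu)]$, which vanishes by (2.5). The main result of [1] then reads

$$-\langle\delta\rangle=\frac{\hat\sigma\cdot(\eta\,\sigma^u+\tilde\eta\,{*\sigma^u})}T+\sum_{i,j=1}^2\hat V_j\cdot(\kappa_{ij}V_i+\tilde\kappa_{ij}\,{*V_i})+\sum_{i,j=1}^4\beta_{ij}S_i\hat S_j+\mathcal F .\tag{2.7}$$

The matrices $\kappa$, $\tilde\kappa$ and $\beta$ are symmetric, and $\eta$, $\kappa$ and $\beta$ are non-negative. The last term is fixed by two functions $\sigma_8$ and $\sigma_{10}$:

$$\mathcal F=\hat V\cdot\big[\tilde\kappa_{61}\omega+\tilde\kappa_{71}B-T\,{*(d\sigma_8+RT\Theta)}\big]+2T^2\big[\Theta(\delta)+\sigma_9\hat K\big]\zeta\cdot\omega-T\big[\delta\sigma_8-\sigma_{10}\hat K\big]\zeta\cdot B.\tag{2.8}$$

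Here $\Theta$ is a one-form on the space of states, and

$$\begin{gathered}\bar\sigma=\sigma_{10}-\nu\sigma_8,\qquad\Theta=(\sigma_8+c\nu)\,d\nu-d\bar\sigma,\qquad\sigma_9=2\nu\bar\sigma-\tfrac23c\nu^3,\\ \tilde\kappa_{61}=2T^2\sigma_{10}-2RT^3\sigma_9,\qquad\tilde\kappa_{71}=T(2\sigma_8+c\nu)-RT^2\sigma_{10}.\end{gathered}\tag{2.9}$$

Equation (2.8) collects the five coefficients $\tilde\kappa_{i1}$, $i\ge3$, and the eight coefficients $\tilde\beta_{ij}$ of [1], with their CPT violating constant set to zero. The entry $\tilde\beta_{24}$ is printed there with $\partial_\chi\sigma_{10}$. The divergence computed in their appendix gives $\partial_\chi\sigma_8$, as in (2.8).

We will derive (2.7) from gravity without assuming it.

## 3 Stationary solutions

In units $16\pi G_N=1$, the bulk action is

$$S=\int\sqrt{-g}\Big[\mathcal R-\tfrac12\Gamma_{IJ}\partial\phi^I\cdot\partial\phi^J-U-\tfrac14ZF^2-\tfrac12WG^2+\tfrac c{24}\epsilon^{mnpqs}A_mF_{np}F_{qs}\Big].\tag{3.1}$$

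Here $G=A-d\psi$ is the gauge invariant potential, whose boundary value is $\xi$. The couplings $U$, $Z>0$, $W\geq0$ and the positive matrix $\Gamma$ are arbitrary functions of the scalars. One scalar is the modulus of the charged field, which is not sourced. The others may have constant sources. The geometry is asymptotically AdS, and $W>0$ at the horizon. The model of [1] is the case of a single scalar.

Choose boundary coordinates $(t,x^A)$ in which $\ell=\partial_t$. A state is then specified by $g_{\mu\nu}$ and $\xi_\mu$. When these are constant, the dual brane $\Phi_0(r;g,\xi)$ has $G_r=0$ and

$$ds^2=dr^2+h_{\mu\nu}dx^\mu dx^\nu=dr^2-\alpha^2dt^2+\gamma_{AB}(dx^A+w^Adt)(dx^B+w^Bdt),\tag{3.2}$$

where $r$ is the distance from the horizon. The Chern-Simons term plays no role, because $F\wedge F=0$. With $k_{AB}=\frac12\gamma'_{AB}$ and $k$ its trace, the fields obey the Euler-Lagrange equations of

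$$\begin{aligned}L={}&2\alpha'(\sqrt\gamma)'+\alpha\sqrt\gamma\,(k^2-k_{AB}k^{AB})\\&+\frac{\sqrt\gamma}{2\alpha}\Big[\gamma_{AB}w'^Aw'^B+Z(G_t'-w^AG_A')^2+W(G_t-w^AG_A)^2\Big]\\&-\frac{\alpha\sqrt\gamma}2\Big[\gamma^{AB}(ZG_A'G_B'+WG_AG_B)+\Gamma_{IJ}\phi'^I\phi'^J+2U\Big],\end{aligned}\tag{3.3}$$

and the Hamiltonian of $L$ vanishes. Regularity at the horizon means that $\alpha/r$ and the other fields are smooth in $r^2$, with

$$\alpha=2\pi r+O(r^3),\qquad w^A=O(r^2),\qquad G_t=O(r^2).\tag{3.4}$$

The coefficient $2\pi$ is the same in every state, which is the advantage of these coordinates. We denote the momenta of $L$ by $\pi$. The horizon value of $\pi^t=\partial L/\partial G_t'$ is called $Q$.

By rotational symmetry about $\zeta$, the gauge field and the horizon metric take the form

$$G_\mu=m(r)\,\vartheta_\mu+n(r)\,\zeta_\mu,\qquad \gamma_{\mu\nu}\big|_H=\lambda_\perp^2\tilde P_{\mu\nu}+\lambda_\parallel^2\,\frac{\zeta_\mu\zeta_\nu}{\zeta^2}.\tag{3.5}$$

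The pair $(m,n)$ traces a curve from $(0,n_H)$ at the horizon to $(\nu,1)$ at the boundary. These branes reproduce ideal superfluid dynamics with $s=4\pi\lambda_\perp^2\lambda_\parallel$ [20]. Hence $\sqrt\gamma=\sqrt{-g}\,sT/4\pi$ at the horizon, where from now on $g$ is the boundary metric. We define three functions of state by the horizon values

$$\Delta=\frac{\lambda_\perp^2}{\lambda_\parallel^2},\qquad\Lambda=\frac{Z\,n_H^2\zeta^2}{\lambda_\parallel^2},\qquad D=\frac Q{\sqrt\gamma}.\tag{3.6}$$

## 4 The gradient expansion

### 4.1 Reduction to ordinary differential equations

Let $r_*(r)$ equal $\frac1{2\pi}\log r$ near the horizon and vanish at large $r$, and put $v=t+r_*$. By (3.4), every stationary brane is smooth at the future horizon in the same coordinates $(v,x^A,r^2)$.

A hydrodynamic solution is therefore $\Phi_0$, with $g$ and $\xi$ evaluated at $(v,x^A)$, plus a first order correction $\Psi$ that is smooth in these coordinates. Expanding at fixed $r>0$, the first order part of the solution is

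$$\Phi_1=r_*\dot\Phi_0+\Psi .\tag{4.1}$$

We simplify $\Psi$ in three steps. A smooth first order shift of $r^2$ sets its $vv$ metric component to zero at the horizon. Its $rr$ component is then smooth in $r^2$, and a second radial redefinition removes it. Finally, a change of frame $\ell\to\ell+\Delta\ell$ shifts $\alpha'(0)$ by $-2\pi\Delta\ell^t$ and $w^A(0)$ by $-\Delta\ell^A$. We use it to cancel the contributions of $\Psi$ to these four quantities.

Near the horizon we then have

$$\begin{gathered}\alpha_1=O(r^3\log r),\qquad w_1=O(r^2\log r),\qquad G_{t,1}=C+O(r^2\log r),\\ (\gamma_{AB},G_A,\phi^I)_1=\frac{\log r}{2\pi}\,(\dot\gamma_{AB},\dot G_A,\dot\phi^I)_H+O(1).\end{gathered}\tag{4.2}$$

Every remainder is a smooth function of $r^2$ plus $r^2\log r$ times another, so these expansions may be differentiated.

Now consider the tangential Einstein and Maxwell equations, the scalar equations and the Hamiltonian constraint. The $r\mu$ components of the metric and $G_r$ are first order quantities. Apart from the Chern-Simons term, the equations are invariant under $x^\mu\to-x^\mu$, $G\to-G$. Under this map $h_{\mu\nu}$, $G_\mu$ and $\phi^I$ are even, while $\partial_\mu$, $G_r$ and the $r\mu$ metric components are odd. The odd quantities therefore enter in pairs and contribute only at second order.

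It follows that, at each $x$, $\Phi_1$ solves the linearized equations and constraint of (3.3), with one extra force from the Chern-Simons term:

$$\pi^{\mu\,\prime}=\frac{\partial L}{\partial G_\mu}-c\sqrt{-g}\,\epsilon^{\mu\nu\rho\sigma}G_\nu'\,\partial_\rho G_\sigma .\tag{4.3}$$

In the force, $G$ is the zeroth order field (3.5).

### 4.2 A radial conservation law

An admissible variation $\delta\Phi_0$ of the stationary brane solves the same linear equations without the force. The symplectic product of the two solutions therefore obeys

$$\Omega=\pi_1\cdot\delta\Phi_0-\delta\pi\cdot\Phi_1,\qquad\Omega'=-c\sqrt{-g}\,\epsilon^{\mu\nu\rho\sigma}\delta G_\mu G'_\nu\,\partial_\rho G_\sigma .\tag{4.4}$$

Both solutions satisfy the linearized constraint. Hence $\Omega$ is unchanged if a multiple of $\Phi_0'$ is added to either of them, and we may shift $r$ to the Fefferman-Graham coordinate at the boundary.

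At this order the holographic counterterms contain no derivatives. They shift $\pi$ by a gradient, which also leaves $\Omega$ unchanged. The renormalized momenta conjugate to the sources are $\frac12\sqrt{-g}\,T^{\mu\nu}$ and $\sqrt{-g}\,J^\mu$. Since $\Phi_1$ changes no source, and $\delta$ changes no scalar source,

$$\Omega(\infty)=\sqrt{-g}\,\langle\delta\rangle .\tag{4.5}$$

### 4.3 The horizon term

We evaluate $\Omega(0)$ one canonical pair at a time, using (3.4) and (4.2).

* **The pairs of $\alpha$ and $w^A$.** Their first order momenta are at worst $O(1/r)$ and $O(\log r)$, and they multiply $\delta\alpha=O(r^3)$ and $\delta w=O(r^2)$. Also $\alpha_1$ and $w_1$ tend to zero. These pairs do not contribute.

* **The pair of $\gamma_{AB}$.** Here $\pi^{AB}=\alpha'\sqrt\gamma\,\gamma^{AB}+\alpha\sqrt\gamma\,(k\gamma^{AB}-k^{AB})$. The piece $2\pi\sqrt\gamma\,\gamma^{AB}$ is the gradient of $4\pi\sqrt\gamma$ and drops out of $\Omega$. The $\delta$-variation of the rest is $O(r^2)$. Its first order part tends to $-\frac12\sqrt\gamma\,\gamma^{AC}\gamma^{BD}\dot\gamma_{CD}$, because $\dot\gamma$ is traceless by (2.4).

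* **The pairs of $G_A$ and $\phi^I$.** Again $\delta\pi=O(r^2)$. The first order momenta tend to $-\sqrt\gamma\,Z\gamma^{AB}\dot G_B$ and $-\sqrt\gamma\,\Gamma_{IJ}\dot\phi^J$.

* **The pair of $G_t$.** Since $\delta G_t=O(r^2)$ and $\pi_1^t=O(\log r)$, only $-C\,\delta Q$ survives.

To find $C$, note that (4.1) gives $\pi_1^t=\dot Q\log r/2\pi+O(1)$. The $t$ component of (4.3) is $\pi^{t\,\prime}=\sqrt\gamma\,W(G_t-w^AG_A)/\alpha$ plus a force of order $r$. Matching the $1/r$ terms at first order gives

$$C=\frac{\dot Q}{\sqrt\gamma\,W}.\tag{4.6}$$

We now integrate (4.4), and use the fact that neither $\delta$ nor the dot changes $\sqrt\gamma$ at the horizon. The result is

$$\boxed{\begin{aligned}-\langle\delta\rangle={}&\frac{sT}{4\pi}\Big[\tfrac12\mathrm{tr}(\gamma^{-1}\delta\gamma\,\gamma^{-1}\dot\gamma)+Z\gamma^{AB}\delta G_A\dot G_B+\Gamma_{IJ}\delta\phi^I\dot\phi^J+\frac{\delta D\,\dot D}W\Big]_H\\&+c\int_0^\infty dr\,\epsilon^{\mu\nu\rho\sigma}\delta G_\mu G'_\nu\,\partial_\rho G_\sigma .\end{aligned}}\tag{4.7}$$

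Only the stationary solution appears on the right hand side. The first line is symmetric under exchange of $\delta$ and the dot, and non-negative when they coincide. This establishes the Onsager relations and the second law in the parity even sector.

## 5 The parity even sector

It remains to insert (2.5) and (3.5) into the first line of (4.7). The three sectors decouple.

### 5.1 The tensor sector

The transverse traceless part of $\delta\gamma$ is $2\lambda_\perp^2\hat\sigma/T$, so

$$\eta=\frac s{2\pi}.\tag{5.1}$$

In the normalization of [1], $\eta$ is twice the conventional shear viscosity.

### 5.2 The vector sector

Write $\gamma=\lambda_\perp^2P+(\lambda_\parallel^2-\lambda_\perp^2)\,\zeta\zeta/\zeta^2$ at the horizon. In a boundary orthonormal frame with $i$ transverse and $z$ along $\zeta$,

$$\delta\gamma_{iz}=\frac{\lambda_\parallel^2}\zeta\Big[\frac{2\Delta}T\hat V_{2}-\varpi(1-\Delta)\hat V_{1}\Big]_i,\qquad\delta G_i=-\varpi n_H\hat V_{1i}.\tag{5.2}$$

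These enter (4.7) through $\delta\gamma_{iz}\dot\gamma_{iz}/\lambda_\perp^2\lambda_\parallel^2+Z\,\delta G_i\dot G_i/\lambda_\perp^2$. Therefore

$$\kappa_{11}=\frac{sT\varpi^2}{4\pi\zeta^2}\,\frac{(1-\Delta)^2+\Lambda}\Delta,\qquad\kappa_{12}=\kappa_{21}=-\frac{s\varpi(1-\Delta)}{2\pi\zeta^2},\qquad\kappa_{22}=\frac{s\Delta}{\pi T\zeta^2}.\tag{5.3}$$

The dependence of $\kappa_{22}$ on $\Delta$ is the one known from other anisotropic branes [16].

### 5.3 The scalar sector

Here $\delta\zeta_\mu=-(\varpi\hat S_1/\zeta^2+\nu\hat K)\zeta_\mu$. The horizon one-forms $(\lambda_\parallel/\zeta)\zeta_\mu$ and $G_\mu=n_H\zeta_\mu$ are thus rescaled by the fractional amounts $\sum_jY_j\hat S_j$ and $\sum_jX_j\hat S_j$, where

$$\begin{gathered}X_1=Y_1=-\frac\varpi{\zeta^2},\\ TY_a=\partial_a\log\frac{\lambda_\parallel}\zeta-\varpi\nu\,\partial_a\frac qs,\qquad TX_a=\partial_a\log|n_H|-\varpi\nu\,\partial_a\frac qs.\end{gathered}\tag{5.4}$$

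The horizon volume is fixed, so each transverse length changes by $-\frac12\sum_jY_j\hat S_j$. The trace in (4.7) then contributes $3Y_iY_j$, and

$$\beta_{ij}=\frac{sT}{4\pi}\big(3Y_iY_j+\Lambda X_iX_j\big)+\frac s{4\pi T}\Big(\Gamma_{IJ}\,\partial_i\phi^I\partial_j\phi^J+\frac{\partial_iD\,\partial_jD}W\Big)_H,\qquad\partial_1\equiv0 .\tag{5.5}$$

If $n_H$ vanishes, the product $\Lambda X_iX_j$ is defined by continuity.

## 6 The parity odd sector

Put $p=m-\nu n$ and $N=n+RTp=\varpi n+RTm$. By (2.5) and (3.5),

$$\delta G=\delta m\,\vartheta+(\delta n+p\hat K)\,\zeta-N\hat V,\qquad G'=m'\vartheta+n'\zeta .$$

Decompose $\partial_\rho G_\sigma$ into magnetic and electric parts with respect to $u$. Using $G=n\xi+p\vartheta$ and $\ell\cdot G=m$, we find

$$\begin{aligned}\epsilon^{\mu\nu\rho\sigma}u_\nu\partial_\rho G_\sigma&=\big(nB-2Tp\,\omega-*dn\big)^\mu,\\ \tilde P^{\lambda\mu}(\partial_\mu G_\nu-\partial_\nu G_\mu)u^\nu&=T\tilde P^{\lambda\mu}(\partial_\mu m-\dot G_\mu)=T\tilde P^{\lambda\mu}(\partial_\mu m+NV_\mu).\end{aligned}\tag{6.1}$$

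Here $dm$ and $dn$ are boundary gradients at fixed $r$. The second line of (4.7) becomes

$$\begin{aligned}cT\int dr\,\Big\{&N\hat V\cdot\Big[m'(nB-2Tp\,\omega)+n'\,{*dm}-m'\,{*dn}+n'N\,{*V}\Big]\\&-\Big[m'(\delta n+p\hat K)-n'\delta m\Big]\,\zeta\cdot(nB-2Tp\,\omega)\Big\}.\end{aligned}\tag{6.2}$$

We claim that

$$\sigma_8=\frac c2\Big(\int n^2m'\,dr-\nu\Big),\qquad\sigma_{10}=-c\int np\,m'\,dr .\tag{6.3}$$

To check this, take (6.3) as a definition, and define $\sigma_9$ and $\Theta$ by (2.9). The identity $p^2=m^2-2\nu np-\nu^2n^2$ gives $c\int p^2m'dr=\sigma_9$.

Next, $\delta m$ vanishes at the horizon and equals $\delta\nu$ at the boundary. Integrating by parts,

$$\delta\!\int n^2m'dr=\delta\nu-2\int n\,(n'\delta m-m'\delta n)\,dr,\qquad \delta\!\int mn\,m'dr=\nu\,\delta\nu-\int m\,(n'\delta m-m'\delta n)\,dr .$$

Since $c\int mn\,m'dr=\nu(2\sigma_8+c\nu)-\sigma_{10}$, these relations are equivalent to

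$$c\int n\,(n'\delta m-m'\delta n)\,dr=-\delta\sigma_8,\qquad c\int p\,(n'\delta m-m'\delta n)\,dr=-\Theta(\delta).\tag{6.4}$$

The same identities hold with $\delta$ replaced by a boundary gradient.

Substituting (6.3) and (6.4) into (6.2) reproduces every term of $\mathcal F$ in (2.8). The only term left over is proportional to $\hat V_1\cdot*V_1$. Hence

$$\tilde\eta=\tilde\kappa_{12}=\tilde\kappa_{21}=\tilde\kappa_{22}=0,\qquad\tilde\kappa_{11}=cT\int N^2n'\,dr .\tag{6.5}$$

Two more integrations by parts give $c\int mn\,n'dr=-\sigma_8$ and $c\int m^2n'dr=2\sigma_{10}-4\nu\sigma_8-c\nu^2$. Therefore

$$\frac{\tilde\kappa_{11}}T=\frac c3\,\varpi^2(1-n_H^3)-2RT\sigma_8+R^2T^2(2\bar\sigma-c\nu^2).\tag{6.6}$$

This completes the derivation of (2.7).

## 7 Summary of results and special limits

### 7.1 The main result

A superfluid dual to (3.1) obeys the constitutive relations (2.7) at every superfluid velocity. Its twenty parameters are given by (5.1), (5.3), (5.5), (6.3), (6.5) and (6.6).

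The bulk quantities $\Delta$, $\Lambda$ and $n_H$ can be recovered from transport. Equations (5.3) and (6.6) give

$$\begin{gathered}\Delta=\frac{\pi T\zeta^2\kappa_{22}}s,\qquad\Lambda=\Big(\frac{2\pi\zeta^2}{s\varpi}\Big)^2\det\kappa,\\ c\varpi^2n_H^3=c\varpi^2-\frac{3\tilde\kappa_{11}}T-6RT\sigma_8+3R^2T^2(2\bar\sigma-c\nu^2).\end{gathered}\tag{7.1}$$

Eliminating them, and using $\lambda_\parallel^3=s/4\pi\Delta$, we obtain nine identities:

$$\eta=\frac s{2\pi},\qquad\tilde\eta=\tilde\kappa_{12}=\tilde\kappa_{22}=0,\tag{7.2}$$

$$\kappa_{12}=\frac\varpi2\Big(T\kappa_{22}-\frac s{\pi\zeta^2}\Big),\tag{7.3}$$

$$\beta_{11}=\frac{3sT\varpi^2}{4\pi\zeta^4}+\frac{\pi T}s\det\kappa,\tag{7.4}$$

$$\beta_{1a}=-\frac{s\varpi}{4\pi\zeta^2}\Big[\partial_a\log\frac{s^2}{T\zeta^5\kappa_{22}}+\Lambda\,\partial_a\log|n_H|-(3+\Lambda)\,\varpi\nu\,\partial_a\frac qs\Big],\qquad a=2,3,4.\tag{7.5}$$

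For $c\neq0$, once (7.1) is inserted, these involve only boundary observables. Note that (7.5) fixes three dissipative coefficients in terms of derivatives of anomalous ones. For $c=0$, $n_H$ is an auxiliary function, and the fourteen parity even parameters are expressed through nine functions.

The parameters left over are

$$\kappa_{11},\quad\kappa_{22},\quad\tilde\kappa_{11},\quad\sigma_8,\quad\sigma_{10},\quad\beta_{ab}\ \ (a,b=2,3,4).\tag{7.6}$$

Appendix A shows that for $c\ne0$ these eleven fill an open set as the bulk couplings are varied at fixed $T,\mu,\zeta,s,q,f$ and $P$.

### 7.2 Weyl invariant superfluids

Without scalar sources, $\lambda_\parallel/\zeta$, $q/s$, $n_H$, $D$ and the horizon values of the scalars are independent of $T$ at fixed $\nu$ and $\chi$. Then (5.5) gives $\beta_{2j}=0$, as Weyl invariance requires. Eight of the identities remain nontrivial, and they reduce the sixteen parameters of [1] to at most eight.

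### 7.3 The collinear limit and the normal phase

As $\zeta\to0$, (6.3) reduces to the integrals found in [1], whose functions $G$ and $g$ are our $Tm$ and $n$.

In the normal phase $n=1$, so $\sigma_8=0$ and $\sigma_{10}=c\nu^2/2$. We recover the coefficients of [21],

$$\tilde\kappa_{61}=c\big(\mu^2-\tfrac23R\mu^3\big),\qquad\tilde\kappa_{71}=c\big(\mu-\tfrac12R\mu^2\big).$$

The coefficient $\tilde\kappa_{11}$ is the chiral electric conductivity of Neiman and Oz [2]. For a single charge, their proposed value is $cT\varpi^2$. It does not hold in these models: (6.5) tends to zero at a continuous transition to the normal phase, whereas $cT\varpi^2$ does not.

## 8 Discussion

We have computed the twenty parameters of [1] for all superfluids dual to (3.1), and reduced them to eleven.

The origin of the identities can be read off from (4.7). The force $V$ acts on the horizon only through its shear and its tangential electric field. The components of $V$ along and across $\zeta$ therefore probe the same horizon data, which gives (7.3)–(7.5). The Chern-Simons term does not involve the metric, which is why three of the four Hall-type coefficients vanish.

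The identities rely on the two derivative action, and we do not claim them for other superfluids. Higher derivative terms, including the one dual to the mixed gravitational anomaly, would modify (4.7). Our independence result is algebraic. It leaves open whether the functions (7.6) obey further differential relations.

## A Independence of the remaining parameters

Take $c\ne0$ and work in the rest frame, with $u=\partial_\tau$ and $\zeta$ along $z$. Let $k=\partial_z+(q\zeta/sT)\,\partial_\tau$, so that $G_u=Tm$ and $G_k=\zeta(n+qm/s)$. Call a brane *generic* if the following hold.

1. It has no regular, homogeneous, source-free zero mode at fixed $\ell$, other than pure gauge.
2. The curve $\phi(r)$, including its boundary endpoint, is one-to-one. At finite $r$, $\partial\phi/\partial r^2\neq0$ and $W>0$.
3. The functions $\partial G_u/\partial r^2$ and $G_k$ have no zeros, and $dG_k/dG_u$ is not constant.
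4. At the horizon, $\partial\phi/\partial r^2$ and the three vectors $\partial_a\phi$ are linearly independent.

The first condition ensures that the brane lies in a smooth family, which persists under small changes of the couplings. We show that near a generic brane the parameters (7.6) can be varied freely, and then give an example.

### A.1 The five parameters outside the scalar sector

Write $h=\lambda^2(dx^2+dy^2+H_{\mu\nu}dx^\mu dx^\nu)$ with $\mu,\nu\in\{\tau,z\}$, and put $\mathcal Z=Z/\lambda^2$.

Unimodular linear maps of the boundary coordinates preserve $L$. The traceless part of $2\pi^{\mu\rho}h_{\rho\nu}+\pi^\mu G_\nu$ is therefore independent of $r$; such charges were used in [20]. At the boundary it is the traceless part of

$$T^\mu{}_\nu+J^\mu\xi_\nu=P\delta^\mu_\nu+u^\mu(sTu_\nu+q\zeta_\nu).$$

Subtracting the $xx$ component gives

$$\sqrt{-h}\,(H^{-1}H')^\mu{}_\nu=\pi^\mu G_\nu-u^\mu(sTu_\nu+q\zeta_\nu),\qquad\pi^\mu=-\sqrt{-h}\,\mathcal ZH^{\mu\nu}G'_\nu .\tag{A.1}$$

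In the basis $(u,k)$ the four components are

$$\begin{aligned}H_{kk}'&=-\mathcal ZG_kG_k',&H_{uk}'&=-\mathcal ZG_kG_u',\\ \frac{sTH_{uk}}{\sqrt{-h}}&=\mathcal Z(G_uG_k'-G_kG_u'),\qquad&H_{uu}'&=-\mathcal ZG_uG_u'+\frac{sTH_{uu}}{\sqrt{-h}}.\end{aligned}\tag{A.2}$$

At the horizon $H_{uk}=0$ and $H_{kk}=1/\Delta$. The first two equations thus integrate to

$$\int\mathcal ZG_k\,dG_u=\frac{q\zeta}{sT},\qquad\frac1\Delta=1-\Big(\frac{q\zeta}{sT}\Big)^2+\int\mathcal ZG_k\,dG_k .\tag{A.3}$$

Regard $G_k$, $\mathcal Z$, $\lambda$ and $\phi$ as functions of $G_u$. Choose an interval that includes the horizon, stops short of the boundary, and on which $dG_k/dG_u$ is not constant. Change the first three functions slightly on this interval. Preserve the first relation in (A.3), and choose $\lambda$ at the horizon so that $s=4\pi\lambda_\perp^2\lambda_\parallel$. We now show that the result solves a slightly different model.

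**The metric.** The first two equations in (A.2) determine $H_{kk}$ and $H_{uk}$, and $H_{uk}$ has a simple zero at $G_u=0$. The third gives

$$\frac{sT\,dr}{\sqrt{-h}}=\Big(\frac1{G_u}+\text{smooth}\Big)dG_u .$$

The fourth is then a regular equation for $H_{uu}/G_u$. Since $\sqrt{-h}=\lambda^4\sqrt{-\det H}$, it follows that $G_u$ is smooth in $r^2$ and the horizon is regular. Its surface gravity is $sT/2\lambda_\perp^2\lambda_\parallel=2\pi T$.

**The Maxwell equations.** Differentiate (A.1) and lower an index with $H$. All terms but one are manifestly symmetric, so $H_{\mu\rho}\pi^{\rho\,\prime}G_\nu$ is symmetric too. Hence $H_{\mu\rho}\pi^{\rho\,\prime}\propto G_\mu$. This is the Maxwell equation, and it defines $W$ along the curve.

**The Einstein equations.** Their traceless part is the derivative of (A.1). The trace and the constraint define $U$ and $\Gamma_{IJ}\phi'^I\phi'^J$. Regularity makes the latter $r^2$ times a smooth function. By condition 2, this function and $W$ remain positive.

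**The scalar equations.** We realize these values of $U,Z,W$ and $\Gamma$ along the curve $\phi$, rescaling $\Gamma$ as needed. The scalar equation tangent to the curve follows from the Bianchi identity. The other components are solved by choosing the transverse gradient of $U$.

Nothing has changed near the boundary, and $T$ and $s$ are preserved. All the thermodynamic densities are therefore unchanged.

It remains to count the freedom. As functionals of $n(m)$, the quantities $n_H$, $\int n^2dm$ and $\int mn\,dm$ have differentials $\delta n(0)$, $2\int n\,\delta n\,dm$ and $\int m\,\delta n\,dm$. These are independent because $n_H\neq0$. At fixed $n(m)$, the horizon value of $\mathcal Z$ and the two integrals in (A.3) are independent linear functionals of $\mathcal Z$, by condition 3.

The implicit function theorem now lets us move $(n_H,\sigma_8,\sigma_{10},\Delta,\Lambda)$ over an open set while preserving the first relation in (A.3). By (7.1), the same is true of $(\kappa_{11},\kappa_{22},\tilde\kappa_{11},\sigma_8,\sigma_{10})$.

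### A.2 The six parameters in the scalar sector

By condition 4, $(r^2,\Sigma^a)$ can be completed to coordinates on field space near the horizon value of $\phi$. Add to $\Gamma$ the tensor $b(\phi)\,M_{ab}\,d\Sigma^ad\Sigma^b$. Here $M$ is any small symmetric matrix, and $b$ is a bump function equal to one at that point.

The new term in $L$ is quadratic in $\Sigma^{a\,\prime}$, which vanishes on every nearby brane. These branes therefore remain solutions. By (5.5), $\beta_{ab}$ shifts by $sM_{ab}/4\pi T$, and the other parameters are unchanged. Together with A.1, this shows that the eleven parameters fill an open set.

### A.3 A generic brane

Take the solvable model of [22, 7] at small backreaction and small $\zeta\ne0$, close to its continuous transition. With $y=1/\cosh2r$, the leading profiles are as follows. The condensate is proportional to $\varepsilon y/(1+y)$, $G_u=\mu(1-y)$, and $1-n\propto\varepsilon^2y/(1+y)$. Conditions 1–3 hold for small $\varepsilon\neq0$.

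Add three neutral scalars of very small amplitude. Two are free and sourced, with distinct dimensions $d_1,d_2\in(2,4)$. At the horizon they obey

$$\frac{\partial\log\phi^i}{\partial\log T}=d_i-4,\qquad\frac{\partial\log\phi^i}{\partial r^2}=\frac{d_i(d_i-4)}4,$$

and the determinant of this matrix is nonzero. The third has positive mass squared and couples linearly to $F^2$, so its horizon value is a nonzero multiple of $\nu^2$.

The critical value of $\nu$ increases with $\chi$, so $(\nu,\varepsilon)$ may replace $(\nu,\chi)$ as coordinates. At leading order, the Jacobian of the four scalars with respect to $(r^2,\log T,\nu,\varepsilon)$ is then block triangular with invertible diagonal blocks. This is condition 4.
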